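# A short proof of the prevalent multifractal formalism in generalized Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loosveldt and Nicolay determined the multifractal spectrum of a prevalent function in a Besov space of generalized smoothness, with pointwise regularity measured in generalized Calderón–Zygmund spaces. We give a short, self-contained proof for all values of the parameters and under slightly weaker hypotheses. It uses no wavelets and no Diophantine approximation. Prevalence is witnessed by a single series of bump functions with random signs, whose amplitudes are built from reciprocals of binomial coefficients.

## 1. The theorem

We use the definitions of [LN]. Fix $d\ge1$ and $p,q,r,s\in[1,\infty]$, with $1/\infty=0$ and $\infty\cdot0=0$. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$. Constants implied by $\lesssim$ never depend on scales, points, cubes or random signs.

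**Admissible sequences.** A positive sequence $\sigma=(\sigma_j)_{j\ge0}$ is *admissible* if $\sigma_{j+1}/\sigma_j$ is bounded away from $0$ and $\infty$. Its Boyd indices are
$$
\underline s(\sigma)=\lim_j\frac1j\log_2\inf_k\frac{\sigma_{j+k}}{\sigma_k},\qquad
\overline s(\sigma)=\lim_j\frac1j\log_2\sup_k\frac{\sigma_{j+k}}{\sigma_k}.
$$
Thus, for every $\eta>0$,
$$
2^{(k-j)(\underline s(\sigma)-\eta)}\lesssim\sigma_k/\sigma_j\lesssim2^{(k-j)(\overline s(\sigma)+\eta)}\qquad(k\ge j).\tag{1}
$$

**Besov spaces.** Let $(\varphi_k)_{k\ge0}$ be smooth functions on $\mathbb R^d$ with $\sum_k\varphi_k=1$ and $|D^\beta\varphi_k|\le C_\beta2^{-k|\beta|}$. Assume that $\varphi_0$ is supported in $\{|\xi|\le2\}$ and $\varphi_k$ in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for $k\ge1$. Put $S_kf=\mathcal F^{-1}(\varphi_k\mathcal Ff)$. Then $\mathcal B=B^\sigma_{r,s}$ is the Banach space of tempered distributions with
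$$
\|f\|_{\mathcal B}=\big\|(\sigma_k\|S_kf\|_r)_k\big\|_{\ell^s}<\infty .
$$
A Borel set $\mathcal P\subset\mathcal B$ is *prevalent* if some compactly supported probability measure on $\mathcal B$ gives mass $1$ to every translate of $\mathcal P$ [C, HSY].

**Pointwise regularity.** Let $\Delta_yf=f(\cdot+y)-f$ and $\Delta_y^0f=f$. For an open ball $B$ of radius $\rho$ and an integer $M\ge0$, set
$$
O_M(f;B)=\rho^{-d/p}\sup_{|y|\le\rho}\|\Delta_y^Mf\|_{L^p(\{v\,:\,[v,v+My]\subset B\})}.
$$
For an admissible sequence $\gamma$, we write $f\in T^\gamma_{p,q}(x)$ if
$$
\big(\gamma_j\,O_M(f;B(x,2^{-j}))\big)_j\in\ell^q,\qquad\text{where } M=\max(0,\lfloor\overline s(\gamma)\rfloor+1).
$$
Note that $M>\overline s(\gamma)$. Given a family $(\gamma^{(h)})_{h>-d/p}$ of admissible sequences, the generalized Hölder exponent is
$$
h_f(x)=\sup\{h>-d/p: f\in T^{\gamma^{(h)}}_{p,q}(x)\}.
$$

**Hypotheses.**

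**(A)** The sequence $\sigma$ is admissible and $\underline s(\sigma)>\kappa:=\max(0,\,d/r-d/p)$.

**(B)** The two Boyd indices of $\gamma^{(h)}/\sigma$ have a common value $\zeta(h)$. The function $\zeta$ is continuous and non-decreasing, with $\inf\zeta<-d/r$ and $\zeta(\infty):=\sup\zeta\ge0$.

**Theorem.** *Assume* (A). *There is a prevalent Borel set $\mathcal P\subset B^\sigma_{r,s}$ such that, for every $f\in\mathcal P$, every $q$, and every family satisfying* (B):

1. *$-d/r\le\zeta(h_f(x))\le0$ for every $x\in\mathbb R^d$;*
2. *$\dim\{x:\zeta(h_f(x))=z\}=d+rz$ for every $z\in[-d/r,0]$;*
3. *$\zeta(h_f(x))=0$ for Lebesgue almost every $x$;*
4. *$\zeta(h_f(0))=-d/r$.*

The main theorem of [LN] is the first theorem of §4.4 in the arXiv version. It is expressed through the inverse $\zeta^{-1}$ on $[-d/r,0]$, so it presupposes that $\zeta$ takes each of these values exactly once. In that case, parts 1–3 give exactly its conclusion: the spectrum of $f$ is supported on $I=[\zeta^{-1}(-d/r),\zeta^{-1}(0)]$,
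$$
\dim\{x:h_f(x)=h\}=d+r\zeta(h)\qquad\text{for all }h\in I,
$$
and $h_f=\zeta^{-1}(0)$ almost everywhere.

Translations of the variable are linear isometries of $\mathcal B$, so they preserve prevalence. Part 4 therefore also gives the final theorem of [LN]: at any prescribed point, a prevalent function has exponent $\zeta^{-1}(-d/r)$.

## 2. Earlier proofs and what is new

For classical Besov spaces and the Hölder exponent, Jaffard [J] found the spectrum of a Baire-generic function. Fraysse and Jaffard [FJ] proved the prevalent version, and Fraysse [F] treated Calderón–Zygmund exponents. Loosveldt and Nicolay [LN] extended this method to the present setting. Theirs is the only proof I know in this generality.

Related problems have been treated by other means. Esser and Jaffard [EJ] replaced high-dimensional probes by a random saturating series in their study of the divergence of wavelet series. Bayart [B] built saturating functions on Cantor sets for that problem. Esser, Lambert and Vedel [ELV] used random wavelet series to find prevalent $p$-spectra in $S^\nu$ spaces. Barral and Seuret [BS2] and Rible [R] obtained generic spectra in inhomogeneous Besov spaces. All these works use wavelets.

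The contribution of this paper is the proof, which replaces each of the three parts of the known argument.

| Task | In [LN] | Here |
|---|---|---|
| Regularity outside small sets | Wavelet characterization of $\mathcal B$, a $p$-leader criterion with logarithmic loss, and identification of $\mathcal B$ with an oscillation space | One majorant in $L^r$ (Lemma 1) |
| Large sets of singular points | Points well approximable by dyadic rationals, and measures on these sets whose existence is taken as known | A binomial inequality and the law of large numbers (Lemma 2) |
| Prevalent irregularity | Whitney's theorem, a second wavelet criterion, and volume estimates in probes whose dimension depends on the exponent | Random signs and the triangle inequality (Lemma 3) |

No result from these papers is used. Beyond basic Fourier analysis, we need only the inequalities of Hölder and Young, the Borel–Cantelli lemma and the strong law of large numbers. The wavelet criteria of [LN] are neither used nor reproved.

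The statement also improves slightly. We do not need the assumption $s\le q$, nestedness of the spaces $T^{\gamma^{(h)}}_{p,q}(x)$, or the lower growth conditions imposed on $\gamma^{(h)}$ in [LN]. One prevalent set serves all $q$ and all families.

Several ingredients are classical. The majorants in Lemma 1 are standard in Littlewood–Paley theory. Lemma 2 uses the Besicovitch–Eggleston measures [E] and an inequality from the method of types [CT, Ch. 11]. Amplitudes built from masses of dyadic cubes appear in [BS1]. The idea of a random probe is as in [EJ], and the sign-flipping argument is familiar from random series [K]. To my knowledge, the use of reciprocal binomial weights to saturate a Besov space, and the resulting wavelet-free proof, are new.

## 3. Elementary facts

Assume (A) from now on.

The map $O_M(\cdot\,;B)$ is a seminorm that depends only on the restriction of the function to $B$. It is unchanged when the function and the ball are translated and dilated together. If $B'\subset B$ have radii $\rho'$ and $\rho$, the definition gives
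$$
(\rho'/\rho)^{d/p}\,O_M(f;B')\le O_M(f;B)\le2^M\rho^{-d/p}\|f\|_{L^p(B)}.\tag{2}
$$
For smooth $f$, applying the fundamental theorem of calculus $M$ times gives
$$
O_M(f;B)\lesssim\rho^M\max_{|\beta|=M}\sup_B|D^\beta f|.\tag{3}
$$

Choose a Schwartz function $\Phi$ with $\int\Phi(v)e^{-iv\cdot\xi}\,dv=1$ for $|\xi|\le2$. Then
$$
S_kf=(S_kf)*2^{kd}\Phi(2^k\cdot).\tag{4}
$$
Young's inequality gives $\|S_kf\|_{\max(p,r)}\lesssim2^{k\kappa}\sigma_k^{-1}\|f\|_{\mathcal B}$, which is summable by (A). Hence $f=\sum_kS_kf$ converges in $L^p_{\rm loc}$ for $f\in\mathcal B$, and by (2) each $O_M(\cdot\,;B)$ is continuous on $\mathcal B$.

Finally, for $g\in C_c^\infty$ and a fixed even integer $N>0$,
$$
\|S_kg\|_r\lesssim\|g\|_r\quad(k\ge0),\qquad
\|S_kg\|_r\lesssim2^{-kN}\max_{|\beta|=N}\|D^\beta g\|_r\quad(k\ge1).\tag{5}
$$
Indeed, the functions $\varphi_k(2^k\xi)$ and, for $k\ge1$, $|\xi|^{-N}\varphi_k(2^k\xi)$ are supported in a fixed ball and have uniformly bounded derivatives of each order. Their inverse Fourier transforms are therefore bounded in $L^1$. Since $|\xi|^N$ is a homogeneous polynomial of degree $N$, rescaling and Young's inequality give (5).

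## 4. Every function is regular outside a small set

**Lemma 1.** *Let $f\in\mathcal B$, let $\gamma$ be admissible, and put $z=\overline s(\gamma/\sigma)$. The set $\{x:f\notin T^\gamma_{p,q}(x)\}$ is empty if $z<-d/r$. If $r<\infty$ and $z\ge-d/r$, its dimension is at most $d+rz$.*

*Proof.* Put $f_k=S_kf$, $\tau_k=(k+1)^2/\sigma_k$, and
$$
F_k(y)=2^{kd}\int\frac{|f_k(v)|\,dv}{(1+2^k|y-v|)^{d+1}},\qquad G=\sum_{k\ge0}F_k/\tau_k .
$$
Young's inequality gives $\|F_k\|_r\lesssim1/\sigma_k$, so $G\in L^r$. Differentiating (4) gives $|D^\beta f_k|\lesssim2^{k|\beta|}F_k$. Also $F_k(y)\le2^{d+1}F_k(y')$ when $|y-y'|\le2^{-k}$. Hence
$$
|D^\beta f_k(y)|\lesssim2^{k|\beta|}\tau_k\,G(y')\qquad(|y-y'|\le2^{-k}).\tag{6}
$$

Fix $x$, and write $B_j=B(x,2^{-j})$ and $A_j=2^{jd/r}\|G\|_{L^r(B(x,2^{1-j}))}$. Taking the $L^r$ mean of (6) over $y'\in B(y,2^{-k})$ gives
$$
\sup_{B_l}|D^\beta f_k|\lesssim2^{k|\beta|}\,2^{(k-l)d/r}\,\tau_kA_l\qquad(0\le l\le k).\tag{7}
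$$

For $k\le j$, inequalities (3) and (7), with $l=k$, give
$$
O_M(f_k;B_j)\lesssim2^{(k-j)M}\tau_kA_k .
$$

For $k>j$, inequality (6) with $y'=y$ and inequality (7) with $l=j$ give
$$
2^{jd/r}\|f_k\|_{L^r(B_j)}\lesssim\tau_kA_j,\qquad \|f_k\|_{L^\infty(B_j)}\lesssim2^{(k-j)d/r}\tau_kA_j .
$$
Use Hölder's inequality if $p\le r$, and $\|\cdot\|_p\le\|\cdot\|_r^{r/p}\|\cdot\|_\infty^{1-r/p}$ if $p>r$. In both cases (2) yields
$$
O_M(f_k;B_j)\lesssim2^{(k-j)\kappa}\tau_kA_j .
$$

Since $M>\overline s(\gamma)$ and $\kappa<\underline s(\sigma)$, summing with the help of (1) gives
$$
\begin{aligned}
\sum_j\gamma_jO_M(f;B_j)
&\lesssim\sum_k\tau_kA_k\sum_{j\ge k}2^{(k-j)M}\gamma_j+\sum_j\gamma_jA_j\sum_{k>j}2^{(k-j)\kappa}\tau_k\\
&\lesssim\sum_j\gamma_j\tau_jA_j .
\end{aligned}\tag{8}
$$
As $\ell^1\subset\ell^q$, we have $f\in T^\gamma_{p,q}(x)$ whenever the last series converges. Now $\gamma_j\tau_j\le2^{j(z+o(1))}$ and $A_j\le2^{jd/r}\|G\|_r$. So the series converges for every $x$ if $z<-d/r$.

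Suppose that $r<\infty$ and $z\ge-d/r$. Take $a>d+rz$ and let
$$
E_j=\Big\{x:\int_{B(x,2^{1-j})}G^r>2^{-ja}\Big\}.
$$
If $x\notin\limsup E_j$, then $A_j\le2^{j(d-a)/r}$ for large $j$, and the last series in (8) converges.

A disjoint family of balls of radius $2^{1-j}$ centred in $E_j$ has at most $2^{ja}\|G\|_r^r$ members. Doubling the radii in a maximal such family gives a cover of $E_j$. Since $\sum_j2^{ja}2^{-ja'}<\infty$ for every $a'>a$, these covers show that $\dim\limsup E_j\le a$. Let $a\downarrow d+rz$. ∎

## 5. One weight for all dimensions

For $j\ge1$, let $\mathcal D_j$ be the set of half-open dyadic cubes of side $2^{-j}$ contained in $[-j,j)^d$. Let $\lambda_j(x)$ be the dyadic cube of side $2^{-j}$ containing $x$. It belongs to $\mathcal D_j$ for all large $j$.

A cube $\lambda\in\mathcal D_j$ fixes the first $j$ binary digits of the fractional part of each coordinate. Let $m(\lambda)$ be the number of ones among these $jd$ digits, and define
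$$
w(\lambda)=\binom{jd}{m(\lambda)}^{-1},\qquad
\delta(x)=\limsup_{j\to\infty}\frac{-\log_2w(\lambda_j(x))}{j}.
$$
Clearly $0\le\delta\le d$ and $\delta(0)=0$. Within each dyadic unit cube, the cubes of $\mathcal D_j$ with a given value of $m$ have total weight $1$. Therefore
$$
\sum_{\lambda\in\mathcal D_j}w(\lambda)=(2j)^d(jd+1)\lesssim j^{d+1}.\tag{9}
$$
Although its total mass is only polynomial in $j$, this weight dominates all Bernoulli measures at once. That is the reason for the next lemma.

**Lemma 2.** *For $0\le a\le d$, the set $\{\delta\le a\}$ is not contained in a countable union of sets of dimension less than $a$.*

*Proof.* For $a=0$ the claim is that the set is nonempty, and it contains $0$.

For $a>0$, choose $t\in(0,1/2]$ with $-t\log_2t-(1-t)\log_2(1-t)=a/d$. Let $\mu$ be the law of a point of $[0,1)^d$ whose binary digits are independent and equal to $1$ with probability $t$. For $\lambda\in\mathcal D_j$ inside $[0,1)^d$, with $m=m(\lambda)$,
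$$
\mu(\lambda)=t^m(1-t)^{jd-m}\le w(\lambda),
$$
because $\binom{jd}{m}t^m(1-t)^{jd-m}\le1$. By the strong law of large numbers,
$$
-j^{-1}\log_2\mu(\lambda_j(x))\to a\qquad\text{for $\mu$-almost every }x.\tag{10}
$$
Thus $\mu\{\delta\le a\}=1$.

It remains to check that every set $Y$ with $\dim Y<a$ is $\mu$-null. Choose $a'>0$ with $\dim Y<a'<a$, and let
$$
Y_J=\{x\in Y:\mu(\lambda_j(x))\le2^{-ja'}\text{ for all }j\ge J\}.
$$
We can cover $Y_J$ by dyadic cubes that meet it, with sides $\ell_i\le2^{-J}$ and with $\sum_i\ell_i^{a'}$ arbitrarily small. Each of these cubes has measure at most $\ell_i^{a'}$, so $Y_J$ is $\mu$-null. By (10), so is $Y\setminus\bigcup_JY_J$. ∎

## 6. A prevalent function is irregular at every point

**Lemma 3.** *There is a prevalent Borel set $\mathcal P\subset\mathcal B$ such that, for all $f\in\mathcal P$, all $x\in\mathbb R^d$, all $q$ and all admissible $\gamma$,*
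$$
f\in T^\gamma_{p,q}(x)\quad\Longrightarrow\quad\underline s(\gamma/\sigma)\le\frac{\delta(x)-d}{r}.
$$

*Proof.* **The random series.** Fix a nonzero real function $\psi\in C_c^\infty(B(0,1))$. For every $M\ge0$ we have $c_M:=O_M(\psi;B(0,1))>0$. Otherwise $\partial_1^M\psi$ would vanish identically, which is impossible for a nonzero function of compact support.

In each $\lambda\in\mathcal D_j$, place a row of $j^2$ disjoint balls $B_{\lambda,i}=B(x_{\lambda,i},\rho_j)$ of radius $\rho_j=2^{-j-1}j^{-2}$. Take independent fair signs $\varepsilon_{\lambda,i}=\pm1$ and put
$$
\psi_{\lambda,i}=\psi\Big(\frac{\cdot-x_{\lambda,i}}{\rho_j}\Big),\qquad
b_\lambda=\frac{(2^{jd}w(\lambda))^{1/r}}{\sigma_j},\qquad
g_j=\sum_{\lambda\in\mathcal D_j}\sum_{i=1}^{j^2}\varepsilon_{\lambda,i}\,b_\lambda\,\psi_{\lambda,i}.
$$
The bumps in $g_j$ have disjoint supports, so $|D^\beta g_j|\lesssim\rho_j^{-|\beta|}b_\lambda$ on $\lambda$. By (9),
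$$
\|D^\beta g_j\|_r\lesssim\rho_j^{-|\beta|}\,j^{d+1}/\sigma_j .
$$
Fix an even integer $N>\overline s(\sigma)$ and put $L=2N+d+1$. By (5), (1) and $\underline s(\sigma)>0$,
$$
\|g_j\|_{\mathcal B}\le\sum_k\sigma_k\|S_kg_j\|_r\lesssim j^L\sum_k\frac{\sigma_k}{\sigma_j}\min(1,2^{(j-k)N})\lesssim j^L .
$$
Hence
$$
X=\sum_{j\ge1}j^{-L-2}g_j
$$
converges in $\mathcal B$, uniformly in the signs. Each $g_j$ involves finitely many signs, so $X$ is a continuous function on the compact product space of all signs. Its law therefore has compact support.

**The prevalent set.** Let $\mathcal P$ be the set of $f\in\mathcal B$ with the following property: for each $M\ge0$ there is $J$ such that
$$
\max_iO_M(f;B_{\lambda,i})\ge c_M\,j^{-L-2}\,b_\lambda\tag{11}
$$
for all $j\ge J$ and all $\lambda\in\mathcal D_j$. Each inequality (11) defines a closed set, so $\mathcal P$ is Borel.

Fix $f\in\mathcal B$, $M\ge0$ and $\lambda\in\mathcal D_j$. Condition on the signs of all generations other than $j$, which fixes $R=f+X-j^{-L-2}g_j$. On $B_{\lambda,i}$ we have $f+X=R+\varepsilon_{\lambda,i}u_i$, where $u_i=j^{-L-2}b_\lambda\psi_{\lambda,i}$. By the triangle inequality,
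$$
\max_\pm O_M(R\pm u_i;B_{\lambda,i})\ge O_M(u_i;B_{\lambda,i})=c_M\,j^{-L-2}\,b_\lambda .
$$
So for each $i$, at least one of the two values of $\varepsilon_{\lambda,i}$ forces $f+X$ to satisfy (11). These $j^2$ signs are independent, so (11) fails for $f+X$ with probability at most $2^{-j^2}$. Since
$$
\sum_j\#\mathcal D_j\,2^{-j^2}=\sum_j(2j)^d\,2^{jd-j^2}<\infty,
$$
the Borel–Cantelli lemma, applied for each $M$, shows that $f+X\in\mathcal P$ almost surely. As $f$ was arbitrary, $\mathcal P$ is prevalent.

**The implication.** Let $f\in\mathcal P$ and $x\in\mathbb R^d$. The ball $B(x,2^{d-j})$ contains $\lambda_j(x)$, and hence all the small balls placed in that cube. For large $j$, (2) and (11) give
$$
\gamma_{j-d}\,O_M(f;B(x,2^{d-j}))\gtrsim j^{-L-2-2d}\,\gamma_j\,b_{\lambda_j(x)}
\ge2^{\,j\left(\underline s(\gamma/\sigma)+(d-\delta(x))/r-o(1)\right)}.
$$
If $f\in T^\gamma_{p,q}(x)$, the left side is bounded. Therefore $\underline s(\gamma/\sigma)+(d-\delta(x))/r\le0$. ∎

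## 7. Proof of the theorem

Take $\mathcal P$ from Lemma 3 and let $f\in\mathcal P$. By (B), there is $z_0<-d/r$ such that $\zeta$ takes every value in $[z_0,0)$. Lemma 1, applied to a sequence $\gamma^{(h)}$ with $\zeta(h)=z_0$, shows that the set defining $h_f(x)$ is never empty. Since $\zeta$ is continuous and non-decreasing,
$$
Z(x):=\zeta(h_f(x))=\sup\{\zeta(h):f\in T^{\gamma^{(h)}}_{p,q}(x)\}.
$$

In particular, $Z(x)<\zeta(h)$ implies $f\notin T^{\gamma^{(h)}}_{p,q}(x)$. By Lemma 1, the set $\{Z<z\}$ is therefore empty for $z_0\le z<-d/r$, and has dimension at most $d+rz$ for $-d/r\le z<0$. The first fact and Lemma 3 give
$$
-\frac dr\le Z(x)\le\frac{\delta(x)-d}{r}\le0\qquad\text{for every }x.\tag{12}
$$
This proves part 1, and also part 4 because $\delta(0)=0$. If $r=\infty$, it says that $Z\equiv0$, and the proof is complete.

Let $r<\infty$. The second fact, applied to values decreasing to $z$, gives
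$$
\dim\{Z\le z\}\le d+rz\qquad(-d/r\le z\le0),\tag{13}
$$
the case $z=0$ being trivial. Fix such a $z$ and put $a=d+rz$. By (12),
$$
\{\delta\le a\}\subset\{Z=z\}\cup\bigcup_{n\ge1}\{Z\le z-1/n\}.
$$
By (12) and (13), each set $\{Z\le z-1/n\}$ is empty or has dimension less than $a$. Lemma 2 therefore forces $\dim\{Z=z\}\ge a$. Together with (13), this proves part 2.

Finally, each set $\{Z\le-1/n\}$ has dimension less than $d$, so it is Lebesgue null. Hence $Z=0$ almost everywhere, which is part 3. ∎
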